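\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\title[Automorphisms of moduli spaces of sheaves]{A note on natural automorphisms of moduli spaces of sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
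\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\begin{abstract}
The criterion of Boissi\`ere and Sarti for an automorphism of the Hilbert scheme of points on a K3 surface to be natural is extended to compact moduli spaces of slope-stable sheaves of any rank, with exactly one exceptional dimension in each rank $r\geq2$. We then show that on every smooth projective surface, for $r\geq2$ and large second Chern class, no condition is needed: all automorphisms of the moduli space are natural, up to a twist by the Albanese map.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a smooth complex projective surface, and $M$ the moduli space of semistable sheaves on $S$ of given rank $r$, determinant and second Chern class $c$. We call an automorphism of $M$ \emph{natural} if there are $g\in\Aut(S)$ and $N\in\Pic(S)$ such that it acts on all slope-stable sheaves by
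$$
F\longmapsto g_*F\otimes N.
$$
For $r=1$ the space $M$ is the Hilbert scheme $S^{[c]}$ and this is the usual notion.

Boissi\`ere--Sarti~\cite[Theorem~1]{BS} proved that, for a K3 surface, an automorphism of $S^{[c]}$ is natural exactly when it preserves the exceptional divisor. The rank one case has since been studied on all projective surfaces. Belmans--Oberdieck--Rennemo~\cite{BOR} treated weak Fano surfaces and surfaces of general type. Sasaki~\cite{Sasaki} and Girardet~\cite{Girardet} found abelian surfaces for which the criterion fails, and Bansal--Sarkar--Vats~\cite{BSV} listed all the surfaces for which it fails. Recently Sarkar~\cite{Sarkar} showed that the exceptional divisor is automatically preserved unless $S$ is K3 or abelian. In higher rank, Mongardi--Wandel~\cite{MW} gave a lattice criterion for a finite group of automorphisms of a symplectic manifold to be induced from some K3 surface. On curves, the automorphisms of the moduli spaces of bundles were determined by Kouvidakis--Pantev~\cite{KP}.

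For $r\geq2$ the role of the exceptional divisor is played by the \emph{boundary} $\Sigma\subset M$, the closure of the set of slope-stable sheaves which are not locally free. Our first result (Theorem~\ref{th:K3}) concerns a projective K3 surface, when slope-semistability implies slope-stability and $\Sigma\neq\emptyset$. It says that an automorphism of $M$ is natural if and only if it preserves $\Sigma$, provided that $\dim M\neq 2r+2$. In dimension $2r+2$ the statement fails for every $r\geq 2$ (Proposition~\ref{prop:example}).

Our second and main result (Theorem~\ref{th:main}) removes, for $r\geq2$ and $c$ large, the condition on the automorphism together with all conditions on the surface, the polarization and the determinant. \emph{Every} automorphism of $M$ is then natural if $\Aut^0(S)$ is a linear group, for instance if $S$ is regular or has nonzero Euler number. On the remaining surfaces the same formula holds, but $g$ and $N$ may depend on the image of $F$ in $\Alb(S)$. This is an analogue for surfaces of the theorem of Kouvidakis--Pantev. The bound on $c$ that we obtain is not effective.

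The proof has three steps. The boundary is invariant because the nef cone of $M$ is much thinner than the pseudo-effective cone. The automorphism is then identified on a stratum of the boundary, by means of Hecke modifications in the spirit of Narasimhan--Ramanan~\cite{NR}. Finally a vanishing lemma shows that this restriction determines it. The first two steps use the numerical classes of line bundles on $M$. In rank two these were described by Li~\cite{LiPic}; we prove what we need in any rank by adapting constructions of O'Grady~\cite{OG} and Gieseker--Li~\cite{GL}.

\section{Basic tools on moduli spaces of sheaves}\label{s:tools}

Fix $S$, an ample divisor $H$, a rank $r$ and $L\in\Pic(S)$. Let $M_c$ be the moduli space of Gieseker semistable sheaves of rank $r$, determinant $L$ and second Chern class $c$; their Euler characteristic is $\chi_c=\chi_0-c$. Let $M_c^\mu\supset U_c$ be the open sets of $\mu$-stable sheaves and of $\mu$-stable bundles. A morphism from a smooth curve to $M_c^\mu$ comes from a family, by Tsen's theorem. A line bundle on a variety is \emph{numerically trivial} if it has degree zero on all complete curves, and $N^1$ denotes the resulting finite dimensional $\IQ$-vector space of classes. The notation $c\gg0$ refers to a bound depending only on $(S,H,r,L)$ and on data chosen before $c$. Unless otherwise stated, $r\geq2$.

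If $E$ is a bundle of rank $r$, the scheme $\Quot(E,l)$ of quotients of length $l$ is irreducible of dimension $(r+1)l$, and the quotients with given cycle $\sum m_xx$ form an irreducible subset of dimension $\sum(rm_x-1)$, the sum being over the support~\cite{EL}. For $E\in U_{c-l}$, taking kernels maps $\Quot(E,l)$ injectively to $M_c^\mu$. In particular $\IP(E)=\Quot(E,1)$ maps to $M_c^\mu$ if $E\in U_{c-1}$. We denote by $\Sigma^l(E)$ the set of kernels of quotients supported at $l$ distinct points, by $\Sigma^l$ the union of these sets, and by $\Sigma$ the closure of $M_c^\mu\setminus U_c$.

A sheaf $F$ is \emph{$e$-stable} if $\mu(F')<\mu(F)-e$ for all $F'\subset F$ with $0<\rk F'<r$. We use the following theorems of Gieseker--Li and O'Grady (see~\cite{OG} and~\cite[Chapter~9]{HL}).
\begin{itemize}
\item For $c\gg0$, $M_c$ is normal and irreducible of dimension $2rc-\text{const}$, $U_c$ is dense, and $M_c^\mu$ is a local complete intersection.
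\item For fixed $e\geq0$, the set of sheaves which are not $e$-stable or have $\Ext^2(F,F)_0\neq0$ has codimension tending to infinity with $c$.
\end{itemize}
Thus $M_c^\mu$ and $M_c^\mu\times S$ are locally factorial for $c\gg0$, by Grothendieck's theorem on complete intersections which are regular in codimension three. Let $\cB_c$ be the closure of the set of sheaves which are not $\mu$-stable or have $H^2(\cEnd_0F^{\vee\vee})\neq0$. Its codimension also tends to infinity, since passing from a set of bundles in $U_{c-l}$ to their subsheaves of colength $l$ adds $(r-1)l$ to the codimension, counted from the expected dimension.

A class $u\in K(S)$ with $\chi(F\cdot u)=0$ for $F\in M_c$ defines a line bundle $\lambda(u)$ on $M_c^\mu$, given on any family $\cF$ by $\det R\Gamma(\cF\otimes u)$~\cite[\S8.1]{HL}. If $u$ has rank $a$ and first Chern class $D$, we write $\theta(a,D)\in N^1(M_c^\mu)$ for the class of $\lambda(u)^{-1}$, and extend $\theta$ linearly to $\IQ\oplus\NS(S)_\IQ$. For a sheaf $G$ of rank $s>0$, Riemann--Roch gives
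\begin{equation}\label{eq:RR}
\frac{\chi(G\cdot u)}{s}=a\left(\frac{\chi(G)}s-\frac{\chi_c}r\right)+D\cdot\left(\frac{c_1(G)}s-\frac Lr\right).
\end{equation}
The class $\theta(0,rH)$ comes from a semiample line bundle $A$ on $M_c$, a power of which defines the \emph{Donaldson--Uhlenbeck morphism} $\phi$. The fibre of $\phi$ through $F\in M_c^\mu$ consists of the subsheaves of $F^{\vee\vee}$ whose quotient has the same cycle as $F^{\vee\vee}/F$ (Li, Le Potier; see~\cite[\S8.2]{HL}). All the classes $\theta(0,D)$ vanish on this fibre, since they can be computed away from the singular points of $F$.

The line bundle $P\mapsto\det R\Gamma(F\otimes P)$ on $\Pic^0(S)$ defines a morphism $\alpha\colon M_c\to\Alb(S)$. We normalize these morphisms so that
$$
\alpha(\Ker(F\to\IC_x))=\alpha(F)+\alb(x).
$$

Finally, let $\overline P\to M_{c-1}^\mu\times S$ be the \emph{Hecke correspondence}, which parametrizes the quotients $F\to\IC_x$, and $j\colon\overline P\to M_c^\mu$ the kernel map. It is proper with image $M_c^\mu\setminus U_c$, because a non-split extension of $\IC_x$ by a $\mu$-stable sheaf is $\mu$-stable. Over the open set $W$ of pairs $(F,x)$ with $F$ locally free at $x$, $\overline P$ restricts to a $\IP^{r-1}$-bundle $P\to W$.

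\begin{lemma}\label{lem:boundary}\text{}
\begin{enumerate}
\item For $E\in U_{c-1}$, the bundle $\lambda(u)^{-1}$ restricts to $\cO(\rk u)\otimes\det u$ on $\IP(E)$.
\item Let $E\in U_{c-l}$ with $H^2(\cEnd_0E)=0$. Near $\Sigma^l(E)$ the space $M_c$ is smooth, and $\Sigma$ has $l$ smooth branches of codimension $r-1$, one for each singular point, meeting transversally along $\Sigma^l$. Pulled back to the open subset of $\IP(E)^l$ covering $\Sigma^l(E)$, the conormal bundle of the $i$-th branch is the bundle $T_{\IP(E)/S}\otimes K_S$ of the $i$-th factor.
\item For $c\gg0$, $\overline P$ and $\Sigma$ are irreducible, and $\overline P\setminus P$ has codimension at least two.
\item For $c\gg0$, the map sending $F\in\Sigma^1$ to its singular point extends to a morphism $\xi\colon\widetilde\Sigma\to S$ on the normalization of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}\text{}
\par{1.} The family is the kernel of a surjection from $E$ to the sheaf $\cO(1)$ placed on the graph of $\IP(E)\to S$.

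\par{2.} The vanishing implies that the deformations of $F\in\Sigma^l(E)$ map smoothly to the product of the deformation spaces of its singular germs. Such a germ is $\mathfrak m_x\oplus\cO^{r-1}$. In coordinates $z_1,z_2$, its versal deformation is the cokernel of
$$
(z_1-s_1,z_2-s_2,t_1,\dots,t_{r-1})\colon\cO\to\cO^{r+1},
$$
which is singular exactly when all $t_i$ vanish. If $Q$ is the given quotient of $E(x)$ and $R$ its kernel, then $\cExt^1(F,F)_x=F(x)\otimes Q^{-1}\otimes K_S^{-1}$, and the normal space is its quotient $R\otimes Q^{-1}\otimes K_S^{-1}$.

\par{3.} A family of torsion-free sheaves has locally a free resolution of length one, so all components of $\overline P$ have dimension at least $\dim P=\dim M_{c-1}+r+1$. Since $U_{c-1}$ is dense, the dimensions of the Quot schemes show that the pairs $(F,x)$ for which $F^{\vee\vee}/F$ has length $m\geq1$ at $x$ form a set of dimension at most $\dim M_{c-1}-m$. For these $\dim F(x)\leq r+m$. Hence $\dim(\overline P\setminus P)\leq\dim P-2$.

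\par{4.} The pairs $([F],x)$ such that some representative of $[F]$ is singular at $x$ form a closed subset of $M_c\times S$, being the image of a closed invariant set under a good quotient. This subset is finite over $M_c$ and contains the graph of our map. Apply Zariski's main theorem.
\end{proof}

\section{Natural automorphisms in the case of a K3 surface}

In this section $S$ is a projective K3 surface, $r\geq1$, and $c$ is arbitrary. We assume that every $\mu$-semistable sheaf of rank $r$ and determinant $L$ is $\mu$-stable, as happens if $r$ and $L\cdot H$ are coprime. By Mukai, O'Grady and Yoshioka (see~\cite[Chapter~6]{HL} and~\cite[Theorem~8.1]{Yoshioka}), a non-empty $M_c$ is a point, a K3 surface, or an irreducible symplectic manifold deformation equivalent to a Hilbert scheme of points, and $\dim M_{c+1}=\dim M_c+2r$. If $\dim M_c\geq4$, then $\theta$ extends to an isomorphism $\IQ\oplus H^2(S,\IQ)\cong H^2(M_c,\IQ)$. For $r=1$ we let $\Sigma$ be the exceptional divisor, so that in all ranks $\Sigma$ is the exceptional locus of $\phi$.

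\begin{theorem}\label{th:K3}
Under these assumptions, suppose that $\Sigma\neq\emptyset$. If $r=1$ or $\dim M_c\neq2r+2$, the natural automorphisms of $M_c$ are exactly those which preserve $\Sigma$. In the remaining case they have index at most two in the stabilizer of $\Sigma$.
\end{theorem}

\begin{proof}
The case $r=1$ is~\cite[Theorem~1]{BS}, so let $r\geq2$. Natural automorphisms clearly preserve $\Sigma$. Conversely let $f(\Sigma)=\Sigma$. The sheaves of colength $l$ in their double dual form a set of codimension $(r-1)l$, if there are any. Hence $U_{c-1}$ is dense in $M_{c-1}\neq\emptyset$, and $f$ induces a birational transformation of the $\IP^{r-1}$-bundle $\Sigma^1\to U_{c-1}\times S$.

The holomorphic two-forms on a smooth compactification of $\Sigma^1$ are spanned by the pull-backs $\omega_1,\omega_2$ of the symplectic forms of $M_{c-1}$ and $S$. If $M_{c-1}$ is not a point, these are up to scalars the only nonzero forms of non-maximal rank, and their ranks are $\dim M_{c-1}$ and $2$. So $f$ preserves $\IC\omega_1$ and $\IC\omega_2$ unless $\dim M_c=2r+2$, in which case it could exchange them. It remains to show that $f$ is natural when it preserves both.

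Considering the kernels of the forms, we see that $f$ induces a birational, hence biregular, transformation $g$ of $S$, and maps a general $\IP(E)$ isomorphically over $g$ onto some $\IP(E')$. This map comes from an isomorphism $E'\cong g_*E\otimes N$, and $N$ is determined by $N^r\cong L\otimes g_*L^{-1}$. Let $M'$ be the moduli space for the polarization $g^*H$. Composing $f$ with the inverse of the isomorphism $M'\to M_c$ given by $(g,N)$, we get an isomorphism $f_1\colon M_c\to M'$ with $f_1(F)=F$ for $F\in\IP(E)$.

By the cohomological form of Lemma~\ref{lem:boundary}(1), the restriction $H^2(M_c,\IQ)\to H^2(\IP(E),\IQ)$ is injective. So the composition of $f_1$ with the birational map $M'\dashrightarrow M_c$, $F\mapsto F$, which is regular along $\IP(E)$, acts trivially on $H^2$. It is therefore biregular~\cite[Proposition~9.1]{Huy}. It is the identity because automorphisms act faithfully on $H^2$ in this deformation class (\cite[Proposition~10]{Beauville} and~\cite[Theorem~2.1]{HT}). Thus $f_1(F)=F$ for general $F$.

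Now take a smooth complete curve $T\to M_c$ through a given point and a general point. Let $\cF$ and $\cF'$ be the families given by $T\to M_c$ and $T\to M'$. Their generic fibres are isomorphic. The class $\theta(0,H)$ has the same degree on both, because $f_1$ respects $\theta$, as one checks on $\IP(E)$. Langton's algorithm~\cite[\S2.B]{HL} transforms $\cF'$ into a twist of $\cF$ by finitely many modifications along $\mu_H$-destabilizing quotients of special fibres. By~\eqref{eq:RR} each modification strictly decreases the degree of $\theta(0,H)$. Hence none occurs, and $f_1(F)=F$ for all $F$.
\end{proof}

\begin{proposition}\label{prop:example}
Let $r\geq2$ and $\Pic(S)=\IZ H$ with $H^2=2r$. The moduli space $M$ of sheaves with Mukai vector $(r,H,0)$, of dimension $2r+2$, has a non-natural involution preserving $\Sigma$.
\end{proposition}

\begin{proof}
The reflection in $(1,0,1)$ is a Hodge isometry of the Mukai lattice sending $(r,H,0)$ to $(0,H,-r)$. By~\cite[Corollary~9.9]{Markman}, $M$ is therefore birational to the compactified Jacobian of degree zero of the linear system $|H|$. Inversion on this Jacobian is a non-trivial birational involution fixing the isotropic class of the fibration. An isometry of a hyperbolic plane fixing a nonzero isotropic vector is trivial, so the involution acts trivially on the rank two lattice $\NS(M)$. It is thus biregular on $M$ and fixes $A$, hence $\Sigma$. It is not natural, since $\Aut(S)$ is trivial~\cite[Corollary~15.2.12]{K3} and $\Pic(S)$ has no torsion.
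\end{proof}

\section{Line bundles on the moduli space}

From now on $S$ is arbitrary and $r\geq2$. Fix a $\mu$-stable bundle $E_0$ of rank $r$ and determinant $L$ with $H^2(\cEnd_0E_0)=0$. Replacing $H$ by a multiple does not change $M_c$. So we assume that $H$ is very ample, that $H^2-K_S\cdot H\geq8$, and that the smooth curves in $|H|$ and $|2H|$ have genus at least two and $E_0$ is stable on them~\cite[Theorem~7.3.5]{HL}.

\begin{lemma}\label{lem:hodge}
Let $X$ be an irreducible projective variety of dimension $n\geq2$, $\pi\colon X\to\IP^N$ a morphism and $h=\pi^*\cO(1)$. Let $O\subset X$ be the complement of the preimage of a closed set of dimension at most $n-3$, and $Z\subset O$ a closed subset containing all the curves of $O$ contracted by $\pi$. If $\nu\in\Pic(X)$ is numerically trivial on $Z$ and $\nu h^{n-1}=\nu^2h^{n-2}=0$, then $\nu$ is numerically trivial on $O$.
\end{lemma}

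\begin{proof}
Let $\Gamma\subset O$ be a complete irreducible curve not contained in $Z$. The Stein factorization $X\to\overline X$ is an isomorphism on $O\setminus Z$. For large $k$, $n-2$ general members of $|kh|$ on $\overline X$ containing the image of $\Gamma$ cut out an irreducible surface, whose preimage lies in $O$. This preimage is the union of an irreducible surface $Y\supset\Gamma$ and of a subset of $Z$ on which $h^2$ vanishes. So $h^{n-2}$ is the sum of a positive multiple of $Y$ and of a cycle with complete support in $Z$. Hence $\nu h\cdot Y=\nu^2\cdot Y=0$. As $h^2\cdot Y>0$, the Hodge index theorem gives $\nu\cdot\Gamma=0$.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
For $c\gg0$, a line bundle $\nu$ on $M_c^\mu$ which is numerically trivial on $M_c^\mu\setminus U_c$ is numerically trivial.
\end{lemma}

\begin{proof}
Fix a smooth curve $C\in|H|$ and put $e=H^2$.

\par{1.} Let $\cF$ be a family of $e$-stable sheaves over a smooth complete curve $T$, whose generic member $F$ is locally free with $F|_C$ not semistable. We claim that $\nu\cdot T=0$. We use the modifications of O'Grady~\cite{OG}. Choose an exact sequence of bundles $0\to R\to F|_C\to Q\to0$ with $\mu(R)>\mu(Q)$, and put $s=\rk R\cdot\rk Q$. Extend $Q$ to a $T$-flat quotient of $\cF|_{T\times C}$, and let $\cG\subset\cF$ be the kernel of the map to this quotient. Generically, $\cG|_C$ is an extension of $R$ by $Q(-C)$. The quotient $R$ gives a section of the relative Quot scheme of $\cG|_{T\times C}$ over $T$. It lies in an irreducible component $X$ of dimension
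$$
n\geq1+\chi(Q(-C),R)\geq1+s\,(H^2+1-g(C))\geq1+4s.
$$
Let $\cR$ be the universal quotient on $X\times C$. The members of the family $\Ker(\cG\to\cR)(C)$ are subsheaves of the $\cF_t(C)$, so they are $\mu$-stable by the choice of $e$. We get $\kappa\colon X\to M_c^\mu$, which restricts to the given map on the section. Put $X^0=\kappa^{-1}(U_c)$. The sheaf $\cR$ is locally free on $X^0\times C$.

The class $\delta$ of $(\det\cR)|_{X\times p}$ does not depend on $p\in C$. Computing $\theta(0,H)$ with a curve transversal to $C$ shows that $\kappa^*A$ is numerically $rH^2\delta$ plus a class from $T$. Let $h$ be the semiample sum of $\kappa^*A$ and an ample bundle of $T$. For general $p$, the quotient $\cR_p$ defines a morphism from $X^0$ to the Grassmann bundle of $\cG|_{T\times p}$, which has dimension $s+1<n-2$. A line bundle numerically equivalent to $h$ is, on $X^0$, a pull-back by this morphism. Therefore $h^{n-2}$ is numerically equivalent to a cycle on $X\setminus X^0$, and $\nu h^{n-1}=\nu^2h^{n-2}=0$.

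A curve of $h$-degree zero lies over a point of $T$ and has $\delta$-degree zero. On its normalization the Pl\"ucker coordinates of $\cR_p$ are then proportional, for general $p$. A locally free quotient is determined by its general fibres, so the curve does not meet $X^0$. Lemma~\ref{lem:hodge}, with $O=X$, proves the claim.

\par{2.} Blow up $M_c$ outside $M_c^\mu$ to obtain a variety $X$, of dimension $n$, to which $\nu$ extends. On the open set $O_C\subset U_c$ of bundles semistable on $C$, the bundle $A$ is the pull-back of an ample bundle on the moduli space of semistable bundles on $C$ with determinant $L|_C$~\cite[\S\S8.1--8.2]{HL}. So $A^b$ is represented by a cycle on $X\setminus O_C$, for some $b$ independent of $c$. Cut this cycle by $n-b-2$ general members of a multiple of $|A|$. For $c\gg0$ the support of the resulting $2$-cycle consists of $e$-stable sheaves. On this support $\nu$ is numerically trivial, by the first step and the hypothesis. Thus $\nu A^{n-1}=\nu^2A^{n-2}=0$, and we apply Lemma~\ref{lem:hodge} to $\phi$ and $O=M_c^\mu$.
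\end{proof}

We say that $\nu\in\Pic(M_c^\mu)$ is \emph{null} if there is a numerically trivial $B\in\Pic(S)$ such that $\nu|_{\IP(E)}$ is the pull-back of $B$ for all $E\in U_{c-1}$.

\begin{lemma}\label{lem:null}
For $c\gg0$, null line bundles are numerically trivial.
\end{lemma}

\begin{proof}
Fix $c_0$ such that the preceding results hold for $c\geq c_0$.

\par{1.} Let $\nu$ be null and $c>c_0$. Then $j^*\nu\otimes B^{-1}$ descends from $P$ to $W$, extends to $M_{c-1}^\mu\times S$, and by the seesaw theorem comes from some $\nu_1\in\Pic(M^\mu_{c-1})$. By Lemma~\ref{lem:boundary}(3), the isomorphism $j^*\nu\cong\nu_1\boxtimes B$ holds on the normalization of $\overline P$. So $\nu$ and $\nu_1$ have the same degree on every complete curve in $\overline P$. For $E\in U_{c-2}$, a point of $\Sigma^2(E)$ is obtained by two Hecke modifications, in either order. Fixing one of them and comparing the two orders gives $\nu_1\cong B$ on $\IP(E)$ minus a fibre, hence on $\IP(E)$. So $\nu_1$ is null, and by iteration we reach a line bundle $\nu'$ on $M_{c_0}^\mu$. By Lemma~\ref{lem:lefschetz} and induction, it suffices to show that $\nu'$ is numerically trivial.

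\par{2.} We follow the irreducibility proof of Gieseker--Li~\cite{GL}. Choose families $\cF_i$ over smooth complete curves $T_i$, $1\leq i\leq k$, which span the dual of $N^1(M_{c_0}^\mu)$, and a constant family $\cF_0$ over $T_0=\IP^1$. For large $m$, the spaces $H^0(\cF_{i,t}(mH))^{r-1}$ form a vector bundle on $T_i$, and the sections of $\cF_{i,t}(mH)$ take independent values at any two points. The tuples which are linearly dependent along a curve have codimension at least two in each fibre, because they are dependent at some point of each of two general members of $|H|$. So if $\cN_i\in\Pic(T_i)$ is sufficiently negative, a general map $\cN_i\boxtimes\cO(-mH)^{r-1}\to\cF_i$ gives a family of extensions
\begin{equation}\label{eq:serre}
0\to\cO(-mH)^{r-1}\to F\to I_Z\otimes L'\to0,\qquad L'=L((r-1)mH),
\end{equation}
with $Z$ finite. Pull them back to $I_{Z\cup Y}\otimes L'$, where $Y$ is a set of $c-c_0$ general points. We obtain curves $T_i'$ in $M_c^\mu$ with $\nu\cdot T_i'=\nu'\cdot T_i$.

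Let $n$ be the length of $Z\cup Y$. Over the open subset of $S^{[n]}$ where $\Ext^2(I_Z\otimes L',\cO(-mH))=0$, the non-split extensions~\eqref{eq:serre} form a projective bundle $V$. For $c\gg0$, this open subset contains all subschemes containing $Y_0$, the set $Y$ with two points removed. In particular the $T_i'$ lift to the $\mu$-stable locus of $V$. On this locus $\nu$ is the restriction of $\beta\otimes\cO_V(d)$, for some $\beta\in\Pic(S^{[n]})$ and $d\in\IZ$.

Fix one extension~\eqref{eq:serre} in $M_{c_0}^\mu$, and pull it back by adding $Y_0$ and a variable element of $(S\setminus(Z\cup Y_0))^{[2]}$. On this parameter space $\cO_V(1)$ is trivial, and $\nu$ is numerically trivial by the first step. Its complement in $S^{[2]}$ has codimension two, so the restriction of $\beta$ extends to a numerically trivial bundle on $S^{[2]}$. Restriction identifies
$$
H^2(S^{[n]},\IQ)=H^2(S,\IQ)\oplus\textstyle\bigwedge^2H^1(S,\IQ)\oplus\IQ
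$$
with $H^2(S^{[2]},\IQ)$, so $\beta$ is numerically trivial. On $T_0'$ the degree of $\nu$ is zero and that of $\cO_V(1)$ is $-r\deg\cN_0\neq0$. Thus $d=0$, and $\nu'\cdot T_i=0$ for all $i$.
\end{proof}

\begin{proposition}\label{prop:NS}
For $c\gg0$, every morphism from $M_c^\mu$ to an abelian variety factors through $\alpha$, and every class in $N^1(M_c^\mu)$ is of the form $\theta(a,D)+\alpha^*\Theta$.
\end{proposition}

\begin{proof}
A morphism $\beta$ to an abelian variety induces on each $\IP(E)$ a homomorphism $\psi$ defined on $\Alb(S)$, which by rigidity does not depend on $E$. Then $\beta-\psi\alpha$ is constant on each $\IP(E)$, so it pulls an ample bundle back to a null one. Two general points of $M_c^\mu$ lie on a complete curve, so $\beta-\psi\alpha$ is constant by Lemma~\ref{lem:null}.

Let $\nu\in\Pic(M_c^\mu)$. After taking a power and twisting by some $\lambda(u)$, it has degree zero on the fibres of $P\to W$. It then gives a line bundle on $M_{c-1}^\mu\times S$, hence a morphism $M_{c-1}^\mu\to\Pic(S)$. By the first part this is $\psi\alpha$ plus a constant, for a homomorphism $\psi\colon\Alb(S)\to\Pic^0(S)$. The restriction of $\nu$ to $\Sigma^2(E)$ defines a symmetric line bundle on $S\times S$ whose divisorial correspondence is $\psi$. So $\psi$ is symmetric, and $2\psi$ is the homomorphism attached to a line bundle $\Theta$ on $\Alb(S)$. The restriction of $\nu^2\otimes\alpha^*\Theta^{-1}$ to $\IP(E)$ comes from a line bundle on $S$ independent of $E$. By Lemma~\ref{lem:boundary}(1), a power of $\nu^2\otimes\alpha^*\Theta^{-1}$ differs from a null bundle by some $\lambda(u)$.
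\end{proof}

\section{Invariance of the boundary}

For a torsion-free sheaf $\Lambda$ of rank one, put $\eta_\Lambda=L/r-c_1(\Lambda)$.

\begin{lemma}\label{lem:ext}
Consider finitely many ample classes, including $H$, which are positive on $\eta_\Lambda$. For $c\gg0$ there is a morphism $\IP^3\to M_c^\mu$ given by sheaves which are $\mu$-stable for all these classes and locally free outside a fixed finite set, such that a line $R_\Lambda\subset\IP^3$ satisfies
\begin{equation}\label{eq:line}
\theta(a,D)\cdot R_\Lambda=(r-1)\left(D\cdot\eta_\Lambda+a\left(\frac{\chi_0-c}r-\chi(\Lambda)\right)\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $G=\Lambda^{\oplus(r-1)}$ and $L'=L\otimes\det G^{-1}$. Consider extensions
$$
0\to G\to F\to I_Z\otimes L'\to0,
$$
where $Z$ is reduced and $G$ is locally free along $Z$. Such an extension has local classes $\epsilon_z\in G(z)$, for $z\in Z$. Let $F'\subset F$ be a saturated subsheaf violating $\mu$-stability for one of the given classes. It is not contained in $G$. So $G'=F'\cap G$ is saturated of rank less than $r-1$, and the image of $F'$ in $L'$ has finite colength in $L'(-\Gamma)$, for some $\Gamma\geq0$. The degree of $G'$ is bounded below and that of $\Gamma$ is bounded above. By Grothendieck's lemma~\cite[Lemma~1.7.9]{HL}, the pairs $(G',\Gamma)$ form a bounded family, independent of $Z$.

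If $z\notin\Gamma$ and $G/G'$ is locally free at $z$, the extension pushed to $G/G'$ splits on a punctured neighbourhood of $z$, hence near $z$ by Hartogs' theorem. So $\epsilon_z\in G'(z)$. By boundedness, there is a number $n$ such that $F$ is stable as soon as the lines $\IC\epsilon_z$ include $n$ general lines over $n$ general points.

Let $Z=Z_0\sqcup\dots\sqcup Z_4$ be general, with $|Z_i|=n$ for $i\leq3$ and $|Z_4|$ determined by $c$. The obstruction to realizing given local classes lies in $H^2(G\otimes L'^{-1})$. For $c\gg0$ the classes at $Z_4$ map onto this space, since the dual map is the evaluation of $\Hom(G,L'\otimes K_S)$ at $Z_4$. So for each $i\leq3$ there is an extension whose local classes are general on $Z_i$ and zero on the three other sets $Z_k$, $k\leq3$. All nonzero combinations of these four extensions are stable. The universal extension has subsheaf $\cO_{\IP^3}(1)\boxtimes G$ and constant quotient, so~\eqref{eq:line} follows from~\eqref{eq:RR}.
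\end{proof}

Choose ample divisors $H_1,\dots,H_k$ spanning a cone $\cC$ which contains $H$ in its interior and contains no other integral numerical class of square $H^2$. By Lemma~\ref{lem:ext}, a general point of $M_c$ is $\mu$-stable for all $H_i$ when $c\gg0$.

The directions of the classes $\eta_\Lambda$ are dense. By compactness we can fix finitely many $\Lambda$, with $\eta_\Lambda\cdot H>0$, such that
\begin{equation}\label{eq:cone}
D\cdot\eta_\Lambda\geq0\ \text{ for all these }\Lambda\quad\Longrightarrow\quad D\in\cC.
\end{equation}
We include two sheaves $\Lambda$ with the same $c_1$ and different Euler characteristics. Then $\theta(a,D)$ vanishes on all the $R_\Lambda$ only if $(a,D)=0$.

\begin{lemma}\label{lem:positive}
Let $\varepsilon>0$. For $c\gg0$ there is a dense open subset of $M_c^\mu$ such that the classes $\theta(0,H_i)$ and $\theta(1,\lceil\varepsilon c\rceil H)$ are non-negative on all complete irreducible curves in $M_c^\mu$ which meet it.
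\end{lemma}

\begin{proof}
Let $\cF$ be a family over a smooth complete curve $T$ with locally free general member $E$, and $B\in\Pic(S)$. Assume that $H^2(\cF_t\otimes B)=0$ for all $t$, that $H^1(E\otimes B)=0$, and that, with $\chi=\chi(E\otimes B)>0$,
\begin{equation}\label{eq:h0}
h^0(E'\otimes B)\leq\frac{\rk E'}r\,\chi\qquad\text{for all }E'\subset E.
\end{equation}
We claim that $\theta(1,B)\cdot T\geq0$. Let $V$ be the direct image of $\cF\otimes B$ on $T$, and $\cF_y=\cF|_{T\times y}$ for general $y\in S$. The first higher direct image is torsion, so $\theta(1,B)\cdot T\geq\frac\chi r\deg\cF_y-\deg V$. Let $(V_i)$ be the Harder--Narasimhan filtration of $V$, with decreasing slopes $\mu_i$. By~\eqref{eq:h0}, the image of $V_i$ in $\cF_y$ has rank $r_i\geq r\rk V_i/\chi$. Summation by parts gives
$$
\deg\cF_y\geq\sum(r_i-r_{i-1})\mu_i\geq\frac r\chi\deg V,
$$
which proves the claim.

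If $E$ is $\mu$-stable for $H_i$, the assumptions hold for $B=tH_i$ with $t$ large~\cite[Theorem~4.4.1]{HL}. Letting $t\to\infty$ gives $\theta(0,H_i)\cdot T\geq0$.

Now let $B=tH$ with $t=\lceil\varepsilon c\rceil$. For $c\gg0$ the groups $H^2$ vanish by stability. We have $H^1(E_0(tH))=0$, and $h^0(E_0(tH))$ grows like $c^2$. So $H^1$ vanishes for a general subsheaf of $E_0$ of colength $c-c_2(E_0)$, and thus for general $E$. If $E$ is $e$-stable and $0<\rk E'<r$, the Le Potier--Simpson estimate~\cite[\S3.3]{HL} and Riemann--Roch give
$$
\frac{h^0(E'(tH))}{\rk E'}\leq\frac{H^2}2t^2+(k_1-e)t+O_e(1),\qquad
\frac\chi r=\frac{H^2}2t^2+k_2t-\frac cr+O(1),
$$
with $k_1,k_2$ independent of $c$ and $e$. Fix $e>k_1-k_2+1/(r\varepsilon)$. For $c\gg0$ a general $E$ is $e$-stable, so it satisfies~\eqref{eq:h0}.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $c\gg0$ and $f\in\Aut(M_c)$. Then $f^*A=\theta(0,D)+\alpha^*\Theta$ in $N^1(M_c^\mu)$, with $D\in\cC$. If $F$ and $f(F)$ are $\mu$-stable, $f$ maps the fibre of $\phi$ through $F$ onto the fibre through $f(F)$. In particular $f(\Sigma)=\Sigma$.
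\end{proposition}

\begin{proof}
By Proposition~\ref{prop:NS}, $f$ permutes the fibres of $\alpha$, and $f^*A=\theta(a,D)+\alpha^*\Theta$. Here $a$ is the degree of the nef bundle $f^*A$ on a line $\ell$ in a fibre of $\IP(E)\to S$, so it is a non-negative integer. Let $a'$ be the corresponding integer for $f^{-1}$.

The class $\alpha^*\Theta$ vanishes on rational curves. Applying~\eqref{eq:line} to $f^*A\cdot R_\Lambda\geq0$ gives $D\cdot\eta_\Lambda\geq a(c/r-O(1))$. By~\eqref{eq:cone} there is a rational $\varepsilon>0$, independent of $c$ and $f$, such that $D'=D-2\varepsilon acH\in\cC$ for $c\gg0$.

The complement of $M_c^\mu$ has large codimension. So a general complete intersection curve $\Gamma$ in a component of a general fibre of $\alpha$ lies in $M_c^\mu\cap f^{-1}(M_c^\mu)$. Both $\Gamma$ and $f(\Gamma)$ meet the open set of Lemma~\ref{lem:positive} and have positive $A$-degree. With $t=\lceil\varepsilon c\rceil$ we have
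$$
\theta(a,D)=\theta(0,D')+a\,\theta(1,tH)+a(2\varepsilon c-t)\,\theta(0,H).
$$
If $a\geq1$, this gives $A\cdot f(\Gamma)\geq\frac{\varepsilon c-1}r\,A\cdot\Gamma>A\cdot\Gamma$. If $a'\geq1$ we get the opposite inequality. So one of the two integers is zero, say $a=0$.

For general $\ell$ the curve $f(\ell)$ then lies in a fibre of $\phi$ inside $M_c^\mu$. Hence
$$
0=A\cdot\ell=a'\,\theta(1,0)\cdot f(\ell).
$$
The last factor is nonzero, since otherwise every class would vanish on $f(\ell)$. Thus $a=a'=0$. Both $f^*A$ and $(f^{-1})^*A$ now vanish on the fibres of $\phi$ in $M_c^\mu$, which gives the second assertion. The third follows, since $M_c^\mu\setminus U_c$ is the union of those fibres which have positive dimension.
\end{proof}

\section{Rigidity along the boundary}

\begin{lemma}\label{lem:vanishing}
Let $B\in\Pic(S)$. For $c\gg0$, a very general $E\in U_c$ satisfies
$$
H^0\bigl(\IP(E),\Sym^n(T_{\IP(E)/S}\otimes B)\bigr)=0\qquad\text{for all }n\geq1.
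$$
\end{lemma}

\begin{proof}
On $X=\IP(E_0)$, embed $T_{X/S}\otimes B$ in a direct sum of copies of a very ample line bundle $\cL$. Let $Y$ be the intersection of $r+1$ general members of $|2\cL|$. Its points have distinct images in $S$, since the pairs of points in a fibre form a set of dimension $2r<2(r+1)$. A dense subset of $X$ is covered by smooth curves through $Y$ of $\cL$-degree $|Y|/2$. So no nonzero section of $\Sym^n(T_{X/S}\otimes B)$ vanishes to order $n$ at all points of $Y$. Enlarge $Y$ to $c-c_2(E_0)$ points in distinct fibres, and let $F\subset E_0$ be the corresponding point of $M_c$.

By Lemma~\ref{lem:boundary}(2), there is a deformation $\cF$ of $F$ over a smooth curve, with parameter $t$, which is tangent to no branch of $\Sigma$. Its general member is locally free. As $M_c$ is irreducible, it suffices to prove the vanishing for this general member and for each fixed $n$. Suppose that it fails. Multiplying by a power of $t$, we get a section $s$ on $\IP(\cF)$, defined away from the singular points of $\cF$, whose restriction $s_0$ to $t=0$ is nonzero. By Hartogs' theorem $s_0$ extends to $X$. We show that it vanishes to order $n$ on $Y$, which is a contradiction.

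Near a singular point, in suitable coordinates, $\cF$ has generators $a,b,u_1,\dots,u_{r-1}$ and one relation $z_1a+z_2b+tu_1=0$. For $t=0$ we have $a=z_2u_0$ and $b=-z_1u_0$, where $u_0,\dots,u_{r-1}$ is a basis of $E_0$. The point of $Y$ is the origin of the coordinates $z_1,z_2,y_i=u_i/u_0$. The chart $b\neq0$ of $\IP(\cF)$ has coordinates $t$, $z_1$, $w=-a/b$, $v_i=-u_i/b$, and on it $z_2=z_1w+tv_1$. Outside the codimension two set $z_1=t=0$, the vertical tangent bundle has basis
$$
z_1\partial_{v_1}-t\partial_w,\quad\partial_{v_2},\quad\dots,\quad\partial_{v_{r-1}}.
$$
So $s$ is a form of degree $n$ in these fields, with coefficients regular on the whole chart. For $t=0$ we have $w=z_2/z_1$ and $v_i=y_i/z_1$, which is a chart of the blow-up of $X$ at the origin. The fields become $z_1^2\partial_{y_1}$ and $z_1\partial_{y_i}$. Hence the coefficients of $s_0$ in the $\partial_{y_i}$ are divisible by $z_1^n$ on the blow-up, as required.
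\end{proof}

\begin{proposition}\label{prop:rigid}
Fix $l\geq1$ and let $c\gg0$. Let $f\colon M_c\dashrightarrow M_c$ be a rational map which, for general $E\in U_{c-l}$, is regular along $\Sigma^l(E)$ and fixes this set pointwise. Then $f$ is the identity.
\end{proposition}

\begin{proof}
Let $C\in|2H|$ be general, and $u=-r[\cO_C]+\chi(E_0|_C)[\IC_p]$ with $p\in C$. This class defines an ample determinant bundle on the moduli space of semistable bundles on $C$ of determinant $L|_C$. Its $k$-th power is very ample, for some $k$ independent of $C$ and $c$. The sections of this power extend to the smooth stack of all bundles with this determinant, in which the unstable locus has codimension at least two. So they pull back to sections of $\lambda(u)^k$ on the set of sheaves locally free along $C$, and by normality on $M_c^\mu$.

Let $s_1,s_2$ be two such sections. Then $s_1f^*s_2-s_2f^*s_1$ vanishes on $\Sigma^l$. Suppose that it is nonzero, and take its leading term along $\Sigma^l$. For very general $E\in U_{c-l}$, restrict this term to a suitable factor of $\IP(E)^l$, the other coordinates being general. By Lemma~\ref{lem:boundary}(1) and (2) we get, for some $n\geq1$, a nonzero section of
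$$
\Sym^n(T_{\IP(E)/S}\otimes K_S)\otimes\cO(4krH)
$$
outside finitely many fibres, hence on all of $\IP(E)$. This contradicts Lemma~\ref{lem:vanishing} for $B=K_S(4krH)$. So for general $F$ the sheaves $F$ and $F'=f(F)$ have isomorphic restrictions to a general $C\in|2H|$. Here we use that both are stable on general curves of $|H|$ and $|2H|$, since this open condition holds for subsheaves of $E_0$, and therefore at the general point of $\Sigma^l$.

By semicontinuity, there is a nonzero map $F\to F'$ on the union of two general curves of $|H|$. By stability it is an isomorphism on one of them, hence also on the other. So on a general $C\in|H|$ there is an isomorphism $F|_C\cong F'|_C$, unique up to a scalar, and the line which it spans in $\Hom(F(x),F'(x))$ is the same for all general $C$ through a general $x$. These lines define a map $F\otimes N\to F'^{\vee\vee}$ with finitely many zeros, for some $N\in\Pic(S)$. It is an isomorphism on a general $C\in|H|$, so its determinant vanishes nowhere. Thus $N^r\cong\cO_S$, and comparing second Chern classes gives $F'\cong F\otimes N$.

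There are finitely many such $N$, so $f$ is the tensor product by one of them. As $f$ fixes $\Sigma^l(E)$, the isomorphism $E\otimes N\cong E$ preserves all hyperplanes in all fibres. It is therefore scalar, and $N$ is trivial.
\end{proof}

\section{The group of automorphisms}

\begin{theorem}\label{th:main}
Let $S$ be a smooth projective surface, $H$ an ample divisor, $r\geq2$ and $L\in\Pic(S)$. For $c\gg0$ and every $f\in\Aut(M_c)$, there are morphisms
$$
\Alb(S)\to\Aut(S),\ b\mapsto g_b,\qquad\Alb(S)\to\Pic(S),\ b\mapsto N_b,
$$
with $g_b^*H$ numerically equivalent to $H$, such that
$$
f(F)=(g_{\alpha(F)})_*F\otimes N_{\alpha(F)}\qquad\text{for all }F\in M_c^\mu.
$$
If $\Aut^0(S)$ is linear, every automorphism of $M_c$ is natural.
\end{theorem}

\begin{proof}
Before choosing $c$, fix an integer $l\geq3$ such that the sum map $\sigma\colon S^k\to\Alb(S)$ is surjective with irreducible general fibre for $k\geq l-2$. We also take $l$ larger than the genera of some smooth curves $C_i$ spanning $\NS(S)_\IQ$.

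\par{1.} \emph{Construction of $g_b$.} By Proposition~\ref{prop:inv}, $f$ acts on $\widetilde\Sigma$ and permutes the general fibres of $P\to W$. So $\xi\circ f$, pulled back to $P$, descends to a morphism $\gamma\colon W\to S$. Extend $\gamma^*H$ to $M_{c-1}^\mu\times S$. Its class on $M_{c-1}^\mu\times\{x\}$ does not depend on $x$. It vanishes on the lines $R_\Lambda$, because for general $x$ we get morphisms $\IP^3\times\{x\}\to W\to S$, which must be constant. By Proposition~\ref{prop:NS} this class comes from $\Alb(S)$. Hence $\gamma(\cdot,x)$ contracts every complete curve in its domain which is contracted by $\alpha$.

Let $C\in|H|$ be smooth, $Q$ a quotient line bundle of $E_0|_C$, and $n=c-1-c_2(E_0)$. Map $C^{(n)}$ to $M_{c-1}^\mu$ by $d\mapsto\Ker(E_0\to Q|_d)$. The composition with $\alpha$ is smooth and surjective with connected fibres, by the theorems of Abel and Lefschetz. This gives a section of the finite part of the Stein factorization of $\alpha$, so the general fibre of $\alpha$ on $M_{c-1}$ is irreducible. Moreover, the restriction of $\gamma$ to $C^{(n)}\times(S\setminus C)$ descends to $\Alb(S)\times(S\setminus C)$. For general $x$, the map $\gamma(\cdot,x)$ is defined on a general fibre of $\alpha$ outside codimension two, so it is constant there. Varying $C$, we conclude that $\gamma$ factors through a morphism $\Alb(S)\times S\to S$. We write
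$$
\gamma(F,x)=g_b(x),\qquad b=\alpha(F)+\alb(x).
$$
The same applies to $f^{-1}$, and $f$ induces an automorphism of $\Alb(S)$. As $(\alpha,\xi)\colon\widetilde\Sigma\to\Alb(S)\times S$ is surjective, each $g_b$ is an automorphism.

\par{2.} \emph{The action on $\Sigma^l$.} Consider pairs $(E,\ux)\in U_{c-l}\times S^l$ with distinct $x_i$, and put $b=\alpha(E)+\sigma(\ux)$. Let $\Omega$ be the open set of pairs for which the fibre $\prod\IP(E(x_i))$ of $\phi$ avoids $\cB_c\cup f^{-1}(\cB_c)$. Define $\Omega'$ in the same way from $f^{-1}$. For $c\gg0$ the codimension of $\cB_c$ exceeds $2rl=\dim M_c-\dim U_{c-l}$. So for general $E$, the set $\Omega$ contains all the pairs $(E,\ux)$.

The image of such a fibre is a fibre of $\phi$ of dimension $l(r-1)$, whose sheaves are singular at the $l$ points $g_b(x_i)$. It therefore lies in $\Sigma^l$. We get an isomorphism
$$
h\colon\Omega\to\Omega',\qquad h(E,\ux)=(v(E,\ux),g_b\ux),
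$$
compatible with permutations. The branch of $\Sigma$ belonging to $x_i$ is sent to the branch belonging to $g_b(x_i)$. By Lemma~\ref{lem:boundary}(2), the determinant of its conormal bundle defines the $i$-th projection of the fibre. So $f$ is given on the fibre by a product of isomorphisms $\tau_i(E,\ux)$, from $\IP(E(x_i))$ to the fibre of $\IP(v(E,\ux))$ over $g_b(x_i)$.

\par{3.} \emph{Dependence on the points.} Fix a general $E$ and write $\ux=(z,y)\in S^{l-1}\times S$. Let $z$ vary in the fibre of $\sigma$ through a general point $z_0$. Define $w(z,y)\in U_{c-l}$ by
$$
h(w(z,y),z_0,y)=(v(E,z,y),g_bz_0,g_by).
$$
This makes sense whenever the right hand side lies in $\Omega'$. Indeed it has the same Albanese image as $h(E,z,y)$, so its preimage has Albanese image $b$ and points $(z_0,y)$. For $z=z_0$, $w$ is defined and equal to $E$ for all $y$ outside $z_0$. Apply the rigidity lemma to the curves of $|H|$ avoiding $z_0$. It shows that for $z$ near $z_0$, the map $w(z,\cdot)$ is defined outside a finite set and has a constant value $w(z)$. Then
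$$
y\longmapsto\tau_l(w(z),z_0,y)^{-1}\circ\tau_l(E,z,y)
$$
is an isomorphism $\IP(E)\to\IP(w(z))$ outside a finite subset of $S$. It comes from an isomorphism $w(z)\cong E\otimes N$ with $N^r\cong\cO_S$. As $E$ is simple, this leaves finitely many possibilities. By continuity, $w(z)=E$ and the isomorphism is the identity.

Thus $v$ and $\tau_l$ depend only on $E$, $b$ and $x_l$. By symmetry $v$ also depends only on $E$, $b$ and $x_{l-1}$. Since $S^{l-2}\to\Alb(S)$ is surjective, $x_{l-1}$ and $x_l$ vary independently when $b$ is fixed, so $v$ depends only on $E$ and $b$. For general $b$, the diagonals have codimension at least two in the corresponding fibre of $\sigma$, so $x_l$ takes all but finitely many values. Hence $\tau_l$ comes from an isomorphism $v\cong(g_b)_*E\otimes N$, and by symmetry the same isomorphism gives all the $\tau_i$. We have proved that $f(F)=(g_b)_*F\otimes N$ for general $F\in\Sigma^l$.

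The pairs $(b,N)$ with $N^r\cong L\otimes(g_b)_*L^{-1}$ form a finite \'etale cover of $\Alb(S)$. The bundle $N$ is determined by $\tau_l$, and the general fibre of $\Sigma^l\to\Alb(S)$ is irreducible. So $N$ defines a rational, hence regular, section $b\mapsto N_b$ of this cover.

\par{4.} \emph{Conclusion.} The formula $f_0(F)=(g_{\alpha(F)})_*F\otimes N_{\alpha(F)}$ defines a rational self-map of $M_c$. All the $g_b$ act in the same way on $\NS(S)$. So for general $E$ the map $f_0$ is regular along $\Quot(E,l)$, where it agrees with $f$. As in the first step, a pencil of degree $l$ on $C_i$ gives a rational curve in $\Quot(E,l)$, on which $\theta(0,D)$ has degree $D\cdot C_i$. Computing $f^*A=f_0^*A$ on these curves shows that the class $D$ of Proposition~\ref{prop:inv} is $r\,g_b^*H$. By the choice of $\cC$, the class $g_b^*H$ is numerically equivalent to $H$, so $f_0$ is regular on $M_c^\mu$. Proposition~\ref{prop:rigid}, applied to $f^{-1}\circ f_0$, gives $f=f_0$.

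If $\Aut^0(S)$ is linear, then $g_b$ is constant because $\Alb(S)$ is complete, and so is $N_b$.
\end{proof}

\begin{remark}
The kernel of the action of $\Aut^0(S)$ on $\Alb(S)$ is linear (Nishi--Matsumura). If this action is not trivial, some element of $\Aut^0(S)$ has no fixed point. So the last assertion of Theorem~\ref{th:main} covers all regular surfaces and all surfaces with nonzero topological Euler number. For a K3 surface it shows that $\Aut(M_c)$ is finite for $r\geq2$ and $c\gg0$, even if $\Aut(S)$ is infinite.
\end{remark}

\begin{remark}
The dependence on $b$ cannot be dropped; compare~\cite{BSV,Girardet,Sasaki} in rank one. Let $S$ be the square of an elliptic curve, $L=\cO_S$, and $\psi\neq0$ an endomorphism of $S$ with $\psi^2=0$. Translating $F$ by $s\in S$ changes $\alpha(F)$ by an integer multiple of $s$. So translating each $F$ by $\psi(\alpha(F))$ is an automorphism of $M_c$, with inverse given by $-\psi$. For $c\gg0$ it is not natural, because the displacement of the singular point of $F\in\Sigma^1$ is not determined by this point.
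\end{remark}

Proposition~\ref{prop:example} shows that Theorem~\ref{th:main} requires some lower bound on $c$. Our argument does not compute one, because of the choice of the curves $T_i$ in Lemma~\ref{lem:null}.

\begin{question}
Can the bound on $c$ in Theorem~\ref{th:main} be given explicitly in terms of $r$, $\chi(\cO_S)$ and the lattice $\NS(S)$ with its classes $H$, $K_S$ and $L$?
\end{question}

\end{document}
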